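\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Alg}{\mathsf{Alg}}
\DeclareMathOperator{\Cyc}{\mathsf{Cyc}}
\DeclareMathOperator{\Lat}{\mathsf{Lat}}
\DeclareMathOperator{\Hyplat}{\mathsf{HypLat}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\myspan}{span}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\du}{\circledast}

\begin{document}

\title{On a Short Proof of the Domanov--Malamud Description\\
of Direct Sums of Riemann--Liouville Operators\\
in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_k$ be a finite direct sum of nonzero multiples of the Riemann--Liouville operator $J^\alpha$, acting in Sobolev spaces on $[0,1]$. Domanov and Malamud determined its weakly closed algebra, commutant and double commutant, and its invariant, hyperinvariant and cyclic subspaces. We derive all six descriptions from one density lemma, which has a short proof by the Cauchy transform. Neither the earlier theory of direct sums in $L_p$ nor the scalar Sobolev theory is used. We also correct the description of the hyperinvariant subspaces.
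\end{abstract}

\section{Introduction}

The invariant subspaces of the operator $(Jf)(x)=\int_0^xf(t)\,dt$ in $L_p[0,1]$ form a chain \cite{Br,Do,Ka}. The same holds in the Sobolev space $W_p^k[0,1]$, where the chain acquires a finite discrete part \cite{Ts}. The powers
\[
(J^\alpha f)(x)=\frac1{\Gamma(\alpha)}\int_0^x(x-t)^{\alpha-1}f(t)\,dt
\]
in $W_p^k[0,1]$ were studied in \cite{DM02}.

For a direct sum $\bigoplus_j\lambda_jJ^\alpha$ in $L_p$, the arguments of the $\lambda_j$ are decisive. Hill \cite{Hi} and Osilenker and Shulman \cite{OS} proved in special cases that the lattice splits when these arguments are distinct. Malamud \cite{Ma} treated the general case and found the commutant and the hyperinvariant and cyclic subspaces.

Domanov and Malamud \cite{DM} carried this theory over to
\begin{equation}\label{A}
A_k=\bigoplus_{j=1}^n\lambda_jJ^\alpha\qquad\text{on}\qquad\bigoplus_{j=1}^nW_p^{k_j}[0,1].
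\end{equation}
Their main result, spread over Section 4 of \cite{DM}, describes
\begin{itemize}
\item $\Alg A_k$, $\{A_k\}'$, $\{A_k\}''$ and $\Hyplat A_k$, for equal $k_j$ and arbitrary $\lambda_j$;
\item $\Lat A_k$, for arbitrary $k_j$ and distinct $\arg\lambda_j$;
\item $\Cyc A_k$, $\mu_{A_k}$ and $\disc A_k$, for arbitrary $k_j$ and $\lambda_j$.
\end{itemize}
Their proof builds on the scalar results of \cite{DM02} and on several theorems of \cite{Ma}: the splitting theorem, the solution of $RJ^\alpha=cJ^\alpha R$, and the hyperinvariant lattice in $L_p$. The cases of equal and of distinct arguments are treated separately and then combined.

Here we prove the whole list directly, with a necessary correction for $\Hyplat A_k$ (Remark \ref{rem:hyp}). The starting point is that the convolution kernel of $(\lambda J^\alpha)^m$ is $x^{-1}(\lambda x^\alpha)^m/\Gamma(\alpha m)$. The gamma factor is the same in every summand, so it has no effect on linear spans. Approximation by polynomials in $A_k$ therefore reduces to ordinary polynomial approximation on a union of segments issuing from the origin. The only theorem we quote about Volterra operators is the classical description of $\Lat J$ in $L_p$. It is needed only for the two lattices, whose descriptions contain it as a special case.

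Several ingredients are borrowed. The Duhamel product goes back to operational calculus; see Wigley \cite{Wi}. It has been applied to commutants, extended eigenvectors and multiplicities by Karaev \cite{K1,K2}, and to unicellularity in \cite{TG}. Recovering an operator from its value at the unit is standard for strictly cyclic algebras \cite{La}. Our density lemma is a form of Lavrentiev's approximation theorem for a star (see \cite{Ga}), with the usual proof by duality. Kmita and Lizama \cite[Lemma 4.1]{KL} recently separated two rotated copies of a perturbed fractional integral by duality and Liouville's theorem, when the order is small compared with the angle. I have not seen the proofs in \cite{Ma} or in Domanov's papers \cite{D1,D2} on multiplicity, and I claim no priority for the lemma itself. The contribution is the short derivation of the complete description from it.

Section \ref{s2} introduces the Duhamel product and a change of scale. Section \ref{s3} contains the density lemma, and Section \ref{s4} the six descriptions. The supplement on mixed spaces \cite[Theorem 4.27]{DM} concerns a different operator and is not treated.

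\subsection{Notations and agreements}
\begin{enumerate}
\item Subspaces are closed, and $\myspan$ is the closed linear span.
\item $\Alg A$ is the weakly closed unital algebra generated by $A$. The commutant and double commutant are $\{A\}'$ and $\{A\}''$. The lattices of subspaces invariant under $A$ and under $\{A\}'$ are $\Lat A$ and $\Hyplat A$.
\item $E\in\Cyc A$ means that $\myspan\{A^mE:m\ge0\}$ is the whole space. The least dimension of such an $E$ is $\mu_A$. The number $\disc A$ is the supremum, over $E\in\Cyc A$, of the least dimension of a cyclic subspace contained in $E$.
\item We fix $1<p<\infty$ and write $W^l=W_p^l$. The subspace $W_0^l=J^lL_p$ consists of the $f\in W^l$ with $f(0)=\dots=f^{(l-1)}(0)=0$. Differentiation of order $l$ maps it isomorphically onto $L_p$.
\item $(f*g)(x)=\int_0^xf(x-t)g(t)\,dt$ and $e_\beta(x)=x^\beta/\Gamma(\beta+1)$. Thus $J^\gamma e_\beta=e_{\beta+\gamma}$.
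\end{enumerate}
Put $k=\max_jk_j$. As in \cite{DM}, we assume that $\lambda_j\ne0$ and $k_j\ge1$, and that either $\alpha$ is a positive integer or $\alpha>k-1/p$. Let $q=\lfloor(k-1)/\alpha\rfloor$. For $0\le m\le q$ the number $\alpha m$ is an integer not exceeding $k-1$, while
\begin{equation}\label{q}
\alpha m>k-1/p\quad\text{and}\quad e_{\alpha m}\in W_0^k\qquad(m>q).
\end{equation}

\section{Preliminaries}\label{s2}

\subsection{The Duhamel product}
For $u,f\in W^l[0,t]$, $l\ge1$, put
\[
u\du f=(u*f)'=u(0)f+u'*f .
\]
This product is commutative and associative, because convolution is. Its unit is $e_0$, and $e_\beta\du f=J^\beta f$. Taylor's formula gives
\[
u\du f=\sum_{i<l}f^{(i)}(0)J^iu+J^l\bigl(u(0)f^{(l)}+u'*f^{(l)}\bigr).
\]
Hence the product is continuous on $W^l[0,t]$, and $W_0^l[0,t]$ is an ideal. Since polynomials are dense, the $J$-invariant subspaces are exactly the closed ideals. Restriction to a shorter interval $[0,s]$ preserves the product. If one factor is defined on a longer interval than the other, we restrict it without comment.

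\subsection{Invariant subspaces of $J$}
\begin{theorem}[\cite{Br,Do,Ka}]\label{classical}
The invariant subspaces of $J$ in $L_p[0,t]$ are the spaces $\{f:f=0\text{ a.e. on }(0,b)\}$, $0\le b\le t$.
\end{theorem}

Let $C(b)=\{f\in W_0^l[0,t]:f=0\text{ on }[0,b]\}$. For a nonempty set $G\subset W^l[0,t]$, let $b(G)$ be the largest $b\in[0,t]$ such that every $g\in G$ vanishes on the open interval $(0,b)$.

\begin{corollary}\label{gen}
If $N\ge l$, then $\myspan\{J^mg:m\ge N,\ g\in G\}=C(b(G))$.
\end{corollary}
\begin{proof}
Differentiating $l$ times turns the left side into the $J$-invariant subspace of $L_p$ generated by $J^{N-l}G$. The function $J^{N-l}g$ vanishes on $(0,b)$ exactly when $g$ does. Now apply Theorem \ref{classical}.
\end{proof}

\subsection{A change of scale}
Write $\lambda_j=\omega_jt_j^\alpha$ with $|\omega_j|=1$ and $t_j>0$. The substitution $f(x)\mapsto f(x/t_j)$ carries $\lambda_jJ^\alpha$ on $[0,1]$ to $\omega_jJ^\alpha$ on $[0,t_j]$, and it preserves the Duhamel product. So from now on we replace \eqref{A} by the similar operator
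\[
A=A_k=\bigoplus_{j=1}^n\omega_jJ^\alpha\qquad\text{on}\qquad X=\bigoplus_{j=1}^nW^{k_j}[0,t_j].
\]
Remarks after the theorems translate the results back to $[0,1]$.

Let $X_0=\bigoplus_jW_0^{k_j}[0,t_j]$ and $T=\max_jt_j$. Let $\Omega$ be the set of distinct numbers among the $\omega_j$. For $\omega\in\Omega$, let $P_\omega$ be the projection onto the coordinates with $\omega_j=\omega$. With the coordinatewise product, $X$ is a commutative algebra with unit $\one=(1,\dots,1)$. Writing $M_uf=u\du f$, we have
\begin{equation}\label{powers}
A^m=M_{A^m\one},\qquad A^m\one=(\omega_j^me_{\alpha m})_{j=1}^n .
\end{equation}

\section{The operator $A_{k,0}$}\label{s3}

The following lemma gives an explicit cyclic vector for the operator $A_{k,0}=\bigoplus_{\omega\in\Omega}\omega J^\alpha$ on $\bigoplus_{\omega\in\Omega}W_0^k[0,T]$.

\begin{lemma}\label{density}
The vectors $(\omega^me_{\alpha m})_{\omega\in\Omega}$, $m>q$, span $\bigoplus_{\omega\in\Omega}W_0^k[0,T]$.
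\end{lemma}
\begin{proof}
A continuous functional on this space has the form $\sum_\omega\int_0^Tf_\omega^{(k)}g_\omega\,dx$, with $g_\omega\in L_{p'}[0,T]$ and $1/p+1/p'=1$. Suppose that it annihilates the given vectors. Cancelling the common factor $1/\Gamma(\alpha m-k+1)$, we get
\[
\sum_\omega\omega^m\int_0^Tx^{\alpha m-k}g_\omega(x)\,dx=0\qquad(m>q).
\]
Substitute $y=x^\alpha$ and define $h_\omega$ by $h_\omega(y)\,dy=\omega^{q+1}x^{\alpha(q+1)-k}g_\omega(x)\,dx$. By \eqref{q} and H\"older's inequality, $h_\omega\in L_1[0,T^\alpha]$. Moreover,
\begin{equation}\label{moments}
\sum_\omega\int_0^{T^\alpha}(\omega y)^mh_\omega(y)\,dy=0\qquad(m\ge0).
\end{equation}
We must show that each $h_\omega$ is zero. A rotation of $\Omega$ preserves \eqref{moments}, so it suffices to assume $1\in\Omega$ and prove $h_1=0$.

The function
\[
H_\omega(z)=\int_0^{T^\alpha}\frac{h_\omega(y)\,dy}{z-\omega y}
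\]
is holomorphic off the segment $\omega[0,T^\alpha]$. By \eqref{moments}, $\sum_\omega H_\omega$ vanishes for large $|z|$. It therefore vanishes on the complement of the union of the segments, which is connected. At a point $s>0$, every $H_\omega$ with $\omega\ne1$ is continuous. Consequently
\[
H_1(s-i\varepsilon)-H_1(s+i\varepsilon)
=2i\int_0^{T^\alpha}\frac{\varepsilon\,h_1(y)\,dy}{(s-y)^2+\varepsilon^2}
\longrightarrow0\qquad(\varepsilon\downarrow0).
\]
This Poisson integral also tends to $2\pi i\,h_1(s)$ for almost every $s\in(0,T^\alpha)$. Hence $h_1=0$.
\end{proof}

\begin{corollary}\label{key}
For any functions $v_\omega\in W_0^k[0,T]$, $\omega\in\Omega$, the operator
\[
f\mapsto(v_{\omega_j}\du f_j)_{j=1}^n
\]
on $X$ is a norm limit of polynomials in $A$. In particular, $J^mP_\omega\in\Alg A$ for all integers $m\ge k$ and all $\omega\in\Omega$.
\end{corollary}
\begin{proof}
The operator depends linearly and norm continuously on $(v_\omega)$, and it equals $A^m$ when $v_\omega=\omega^me_{\alpha m}$. Apply Lemma \ref{density}. For the last assertion take one $v_\omega$ equal to $e_m$ and the others equal to zero.
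\end{proof}

\section{The operator $A_k$}\label{s4}

\subsection{The algebra $\Alg A_k$}
When all $k_j$ equal $k$, put
\[
\mathcal D=\{u\in X:\ u_i=u_j|_{[0,t_i]}\text{ whenever }\omega_i=\omega_j\text{ and }t_i\le t_j\}.
\]
This is a closed subspace. Every $u\in\mathcal D$ has the form $u_j=v_{\omega_j}|_{[0,t_j]}$ with $v_\omega\in W^k[0,T]$: for each $\omega$, extend the component with the longest interval.

\begin{theorem}\label{alg}
Let $k_1=\dots=k_n=k$. Then $\Alg A_k=\{M_u:u\in\mathcal A\}$, where
\[
\mathcal A=(\mathcal D\cap X_0)\dotplus\myspan\{(\omega_j^me_{\alpha m})_{j=1}^n:\ 0\le m\le q\}.
\]
\end{theorem}
\begin{proof}
Corollary \ref{key} and \eqref{powers} show that $M_u\in\Alg A$ for $u\in\mathcal A$.

Conversely, let a net $B_\nu$ of polynomials in $A$ converge weakly to $R$. The space $\mathcal A$ is closed, hence weakly closed, and by \eqref{q} it contains every $A^m\one$. So $u=R\one$, the weak limit of $B_\nu\one$, lies in $\mathcal A$. For $f\in X$ we have $B_\nu f=M_fB_\nu\one$. In the limit, $Rf=M_fu=M_uf$.
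\end{proof}

\begin{remark}
On $[0,1]$, the $j$th component of $M_u$ is $f\mapsto u_j(0)f+r_j*f$, with $r_j(x)=t_ju_j'(t_jx)\in W^{k-1}[0,1]$. The condition $u\in\mathcal A$ says the following.
\begin{itemize}
\item All $u_j(0)$ coincide.
\item $r_i(x)=ar_j(ax)$ whenever $\lambda_i=a^\alpha\lambda_j$ with $0<a\le1$.
\item $r_j^{(\alpha m-1)}(0)=c_m\lambda_j^m$ for $1\le m\le q$, with $c_m$ independent of $j$. The other derivatives $r_j^{(l)}(0)$, $0\le l\le k-2$, vanish.
\end{itemize}
This gives \cite[Theorems 4.1, 4.3, 4.4]{DM}, and it includes the case $k=1$.
\end{remark}

\subsection{The commutant $\{A_k\}'$}
If $t_i\le t_j$, let $L_{ij}:W^k[0,t_j]\to W^k[0,t_i]$ be restriction. If $t_i>t_j$, let $L_{ij}:W_0^k[0,t_j]\to W^k[0,t_i]$ be the shift to the right by $t_i-t_j$, with value zero on $[0,t_i-t_j]$. In both cases the domain $\mathcal I_{ij}$ of $L_{ij}$ is a closed ideal. Convolution commutes with restriction and with shifts, so
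\begin{equation}\label{L}
L_{ij}(v\du g)=v\du L_{ij}g\qquad(v\in W^k[0,T],\ g\in\mathcal I_{ij}).
\end{equation}

\begin{theorem}\label{comm}
Let $k_1=\dots=k_n=k$. An operator $R=(R_{ij})_{i,j=1}^n$ belongs to $\{A_k\}'$ if and only if $R_{ij}=0$ for $\omega_i\ne\omega_j$, and
\[
R_{ij}f=L_{ij}(\rho_{ij}\du f)\quad\text{with some }\rho_{ij}\in\mathcal I_{ij}\qquad\text{for }\omega_i=\omega_j .
\]
\end{theorem}
\begin{proof}
Such blocks are bounded, and \eqref{L} with $v=e_\alpha$ shows that $R$ commutes with $A$.

Conversely, let $R\in\{A\}'$, and let $B$ be either $P_\omega$ or $J$ (acting in every coordinate). By Corollary \ref{key}, $R$ commutes with $J^k$ and with $J^kB$. Thus $J^k(RB-BR)=0$. Since $J$ is injective, $RB=BR$. It follows that $R_{ij}=0$ for $\omega_i\ne\omega_j$, and that $R_{ij}J=JR_{ij}$.

Put $\sigma=R_{ij}e_0$. Then $R_{ij}e_m=J^m\sigma=e_m\du\sigma$ for all integers $m\ge0$. By density of polynomials,
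\begin{equation}\label{R}
R_{ij}(v|_{[0,t_j]})=v\du\sigma\qquad(v\in W^k[0,T]).
\end{equation}
We claim that $\sigma=L_{ij}\rho$ for some $\rho\in\mathcal I_{ij}$. If $t_i\le t_j$, any extension of $\sigma$ will do. If $t_i>t_j$, take $v(x)=(x-t_j)_+^k/k!$ in \eqref{R}. The left side is zero, and the right side equals $(J^k\sigma)(x-t_j)$ on $[t_j,t_i]$. Hence $\sigma=0$ on $[0,t_i-t_j]$, which proves the claim.

Every $f\in W^k[0,t_j]$ is the restriction of some $v$. So \eqref{R} and \eqref{L} give $R_{ij}f=L_{ij}(\rho\du f)$.
\end{proof}

\begin{remark}
Put $a=t_i/t_j$. On $[0,1]$ the map $L_{ij}$ becomes $f(x)\mapsto f(ax)$ for $a\le1$. For $a>1$ it becomes $f(x)\mapsto f(ax-a+1)$, with $f$ extended by zero to the left. This gives \cite[Proposition 4.6 and Theorems 4.8--4.10]{DM}.
\end{remark}

\subsection{The double commutant $\{A_k\}''$}
\begin{theorem}\label{bicomm}
Let $k_1=\dots=k_n=k$. Then $\{A_k\}''=\{M_u:u\in\mathcal D\}$, and
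\[
\dim\bigl(\{A_k\}''/\Alg A_k\bigr)=|\Omega|\,k-1-q .
\]
In particular, the two algebras coincide exactly when $|\Omega|=1$ and either $k=1$ or $\alpha=1$.
\end{theorem}
\begin{proof}
If $u\in\mathcal D$, then $M_u\in\{A\}''$ by Theorem \ref{comm} and \eqref{L}.

Conversely, let $R\in\{A\}''$ and $u=R\one$. Since $R$ commutes with every $M_f$, we have $Rf=RM_f\one=M_fu=M_uf$. If $\omega_i=\omega_j$ and $t_i\le t_j$, then $R$ also commutes with the operator whose only nonzero block is $L_{ij}$, in position $(i,j)$. Applying both products to $\one$ gives $u_i=u_j|_{[0,t_i]}$. So $u\in\mathcal D$.

Finally, $\mathcal D\cap X_0$ has codimension $|\Omega|k$ in $\mathcal D$ and codimension $q+1$ in $\mathcal A$.
\end{proof}
This gives \cite[Theorems 4.11--4.13]{DM}.

\subsection{Invariant subspaces}
Here the $k_j$ are arbitrary. Put $m_j=\min\{\lceil\alpha\rceil,k_j\}$, and write $C_j(b)$ for the space $C(b)$ in $W^{k_j}[0,t_j]$. For $S\subset\{1,\dots,n\}$ define the surjection
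\[
\pi_S:\bigoplus_{j\in S}W^{k_j}[0,t_j]\to\bigoplus_{j\in S}\mathbb C^{k_j},\qquad
\pi_Sf=\bigl(f_j^{(l)}(0)\bigr)_{j\in S,\ 0\le l<k_j}.
\]
Its kernel is $\bigoplus_{j\in S}C_j(0)$. It carries $\bigoplus_{j\in S}\omega_jJ^\alpha$ to the nilpotent matrix
\[
Q_S=\bigoplus_{j\in S}\omega_jN_j^{m_j},
\]
where $N_j$ is the forward shift on $\mathbb C^{k_j}$. This is immediate for integer $\alpha$. For other $\alpha$ we have $e_\alpha\in W_0^k$ and $m_j=k_j$, so both the induced operator and $Q_S$ are zero.

\begin{theorem}\label{lat}
Let $\omega_1,\dots,\omega_n$ be distinct. Then $\Lat A_k$ consists of the subspaces
\[
\pi_S^{-1}(V)\oplus\bigoplus_{j\notin S}C_j(b_j),\qquad
S\subset\{1,\dots,n\},\quad V\in\Lat Q_S,\quad 0\le b_j\le t_j .
\]
\end{theorem}
\begin{proof}
These subspaces are clearly invariant. Let $E\in\Lat A$, and put $b_j=b(\{f_j:f\in E\})$ and $S=\{j:b_j=0\}$. By Corollary \ref{key}, $E$ is invariant under $J^mP_{\omega_j}$ for $m\ge k$. By Corollary \ref{gen}, it therefore contains $\bigoplus_jC_j(b_j)$.

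For $j\notin S$, the $j$th component of every $f\in E$ lies in $C_j(b_j)$. Hence $E=E_S\oplus\bigoplus_{j\notin S}C_j(b_j)$, where $E_S$ is invariant and contains $\ker\pi_S$. Take $V=\pi_SE_S$.
\end{proof}

\begin{remark}
As in \cite{BF}, $V\in\Lat Q_S$ if and only if $M\subset V\subset Q_S^{-1}M$ for some $Q_S$-invariant $M\subset\ran Q_S$; for necessity take $M=Q_SV$. For each such $M$,
\[
\dim Q_S^{-1}M-\dim M=\dim\ker Q_S=\sum_{j\in S}m_j .
\]
With this, Theorem \ref{lat} is \cite[Theorem 4.15]{DM}.
\end{remark}

\subsection{Hyperinvariant subspaces}
Apply Theorem \ref{lat} to the single operator $J$ on $W^k[0,t_j]$. The matrix is then one Jordan cell, so the closed ideals are
\[
I_j(d,b)=\{f:\ f^{(l)}(0)=0\text{ for }0\le l<d,\quad f=0\text{ on }(0,b)\}.
\]
Here either $b=0$ and $d\in\{0,\dots,k\}$, or $0<b\le t_j$ and $d=k$. Only these pairs $(d,b)$ are used below.

\begin{theorem}\label{hyp}
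Let $k_1=\dots=k_n=k$. Then $\Hyplat A_k$ consists of the subspaces $\bigoplus_jI_j(d_j,b_j)$ such that
\begin{equation}\label{ineq}
d_i\le d_j,\qquad 0\le b_j-b_i\le t_j-t_i\qquad\text{whenever }\omega_i=\omega_j\text{ and }t_i\le t_j .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{comm} we may test invariance one block at a time. A subspace is invariant under the diagonal blocks exactly when it is a direct sum of closed ideals $E_j=I_j(d_j,b_j)$.

Let $\omega_i=\omega_j$ and $t_i\le t_j$. The images of $E_j$ under the blocks in position $(i,j)$ span the restriction of $E_j$ to $[0,t_i]$. This lies in $E_i$ exactly when $d_i\le d_j$ and $b_i\le b_j$. If $t_i=t_j$, interchanging $i$ and $j$ gives the remaining inequality in \eqref{ineq}.

Suppose that $t_i<t_j$. The products $\rho\du f$, with $\rho\in W_0^k[0,t_i]$ and $f\in E_i$, lie in $C_i(b_i)$. They span it, by Corollary \ref{gen} with $\rho=e_m$, $m\ge k$. So the images of $E_i$ under the blocks in position $(j,i)$ span $C_j(b_i+t_j-t_i)$. This lies in $E_j$ exactly when $b_j\le b_i+t_j-t_i$.
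\end{proof}

\begin{remark}\label{rem:hyp}
Conditions \eqref{ineq} do not link different arguments, so the lattice splits as in \cite[Theorems 4.20, 4.22]{DM}.

For a single argument, put $s_j=T/t_j$, $a_j=b_j/t_j$ and $l_j=k-d_j$. Then \eqref{ineq} becomes the system of inequalities in \cite[Theorem 4.19]{DM}. In the arXiv text of that theorem, the inequalities are imposed only within the discrete coordinates and within the continuous ones, and $l_j=k$ is excluded. They must be imposed on mixed pairs too, and $l_j=k$ must be allowed. For example, for $J\oplus J$ on $W^2[0,1]\oplus W^2[0,1]$, the list in \cite{DM} omits the whole space. It also includes $\{f:f(0)=0\}\oplus\{0\}$, which is not invariant under the interchange of coordinates.
\end{remark}

\begin{remark}
We also recover the counterexample of \cite{DM}. For $J\oplus(-J)$ on $W^1[0,1]\oplus W^1[0,1]$ the hyperinvariant lattice splits, but the invariant subspace $\{f:f_1(0)=f_2(0)\}$ does not.
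\end{remark}

\subsection{Cyclic subspaces}
Now both the $k_j$ and the $\lambda_j$ are arbitrary. Put $\mu=\sum_jm_j$ and define
\[
\tau:X\to\mathbb C^\mu,\qquad\tau f=\bigl(f_j^{(l)}(0)\bigr)_{1\le j\le n,\ 0\le l<m_j}.
\]

\begin{theorem}\label{cyc}
A subspace $E$ is cyclic for $A_k$ if and only if $\tau E=\mathbb C^\mu$. Consequently $\mu_{A_k}=\disc A_k=\sum_jm_j$.
\end{theorem}
\begin{proof}
Let $F=\myspan\{A^mE:m\ge0\}$. The map $\tau$ is continuous and onto, and $\tau A=0$. Hence $\tau F=\tau E$, which proves necessity.

Suppose that $\tau E=\mathbb C^\mu$. Write $\pi$ and $Q$ for $\pi_S$ and $Q_S$ with $S=\{1,\dots,n\}$, and put $Y=\pi X$. The hypothesis says that $Y=\pi E+QY$. Since $\pi F$ is $Q$-invariant, iteration gives $Y=\pi F+Q^mY$ for every $m$. Thus $\pi F=Y$, and it remains to show that $F$ contains $\ker\pi=X_0$.

Choose $f^1,\dots,f^n\in E$ with $f^l_j(0)=\delta_{jl}$. Let $\Phi$ be the matrix with entries $\Phi_{jl}=(f_j^l)'$, extended by zero to $[0,T]$. For every $g\in L_p[0,T]^n$, the Volterra system
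\[
\varphi+\Phi*\varphi=g
\]
has a solution $\varphi\in L_p[0,T]^n$. Indeed, by Young's inequality, convolution by $\Phi$ is a strict contraction in the equivalent norm $\sum_j\|e^{-cx}\varphi_j\|_p$ when $c$ is large.

Put $v_l=J^k\varphi_l\in W_0^k[0,T]$. Apply Corollary \ref{key} with the same function $v_l$ for every $\omega$. It shows that $F$ contains $\sum_lv_l\du f^l$. On $[0,t_j]$, the $j$th component of this vector is
\[
v_j+\sum_l\Phi_{jl}*v_l=J^k(\varphi+\Phi*\varphi)_j=J^kg_j .
\]
So $F$ contains $\bigoplus_jW_0^k[0,t_j]$. This space is dense in $X_0$, because $J^{k-k_j}$ has dense range in $L_p$. Hence $F=X$.

Finally, every cyclic subspace has dimension at least $\mu$, and contains a subspace that $\tau$ maps bijectively onto $\mathbb C^\mu$.
\end{proof}

\begin{remark}
The change of scale multiplies each coordinate of $\tau$ by a nonzero constant, so the criterion is unchanged on $[0,1]$. For a finite system of vectors it is the rank condition of \cite[Theorem 4.25]{DM}.
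\end{remark}

\end{document}
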